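\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\widetilde W_0^{s,2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}

\title[Extension problem and trace Hardy inequality]
{A short proof of the extension theorems and the trace Hardy inequality on $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Roncal and Thangavelu on the extension problem and the trace Hardy inequality for the sublaplacian on an $H$-type group. The tools are the weak maximum principle, the spectral theorem and the Beta integral.
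\end{abstract}

\maketitle

\section{Introduction and main results}

Caffarelli and Silvestre \cite{CS} showed that the fractional Laplacian on $\R^n$ is the Dirichlet-to-Neumann map of a local equation in one more variable. On the Heisenberg group, the equation that produces the conformally invariant fractional powers of the sublaplacian was found by Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}. Its Poisson kernel was computed by M\"ollers, \O rsted and Zhang \cite{MOZ}. Roncal and Thangavelu \cite{RT} then treated all $H$-type groups. They characterised the solutions that are bounded in $L^p$, identified their Neumann data, and deduced a sharp trace Hardy inequality. These are Theorems 1.1--1.3 of \cite{RT}, and the purpose of this article is to prove all three by elementary means.

Let $N=\R^{2n}\times\R^m$ be an $H$-type group, with points $x=(v,z)$, sublaplacian $\cL=-\sum X_j^2$, homogeneous dimension $Q=2(n+m)$ and homogeneous norm $|x|=(|v|^4+16|z|^2)^{1/4}$. The extension equation is
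\begin{equation}\label{eq:ep}
\bL_su:=\Big(-\cL+\partial_\rho^2+\frac{1-2s}{\rho}\partial_\rho+\frac14\rho^2\Delta_z\Big)u=0\qquad\text{in }N\times(0,\infty).
\end{equation}
For $\sigma\in\R$ and $s>0$ put
\begin{gather*}
\varphi_{\sigma,\rho}(v,z)=\big((\rho^2+|v|^2)^2+16|z|^2\big)^{-\frac{n+m+\sigma}{2}},\\
P_\rho=C_1\rho^{2s}\varphi_{s,\rho},\qquad
C_1=\frac{4^m}{\pi^{n+m/2}}\frac{\Gamma(n+s)\Gamma(\frac{n+m+s}{2})}{\Gamma(s)\Gamma(\frac{n+s}{2})}.
\end{gather*}

\begin{thm}\label{thm:cha}
Let $s>0$, $1\le p\le\infty$, and let $u$ solve \eqref{eq:ep}. Then $\sup_{\rho>0}\|u(\cdot,\rho)\|_p<\infty$ if and only if $u=f*P_\rho$, where $f\in L^p(N)$ if $p>1$ and $f$ is a complex Borel measure if $p=1$. Every such convolution solves \eqref{eq:ep}. As $\rho\to0$, it tends to $f$ in norm if $f\in L^p(N)$ with $1\le p<\infty$, and weakly if $f$ is a measure.
\end{thm}

For $0<s<1$, the conformally invariant fractional power is
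\[
\cL_s=(2\Lambda)^s\,\frac{\Gamma\big(\frac{\cL\Lambda^{-1}+1+s}{2}\big)}{\Gamma\big(\frac{\cL\Lambda^{-1}+1-s}{2}\big)},\qquad \Lambda=(-\Delta_z)^{1/2}.
\]
It is a self-adjoint operator on $L^2(N)$, with domain $\Dom\cL_s$. For $f\in L^p(N)$ we take $\cL_sf$ in the sense of distributions; see \eqref{eq:weak}. We write
\[
d_s=2^{1-2s}\frac{\Gamma(1-s)}{\Gamma(s)},\qquad
c_s=\frac{2sC_1}{d_s}=\frac{4^{m+s}}{\pi^{n+m/2}}\frac{\Gamma(n+s)\Gamma(\frac{n+m+s}{2})}{\Gamma(\frac{n+s}{2})|\Gamma(-s)|}.
\]

\begin{thm}\label{thm:sol}
Let $0<s<1$, $1\le p<\infty$, $f\in L^p(N)$ and $u=f*P_\rho$. If $\cL_sf\in L^p(N)$, then
\begin{equation}\label{eq:limits}
-\rho^{1-2s}\partial_\rho u\to d_s\cL_sf,\qquad
\frac{f-u}{\rho^{2s}}\to\frac{|\Gamma(-s)|}{4^s\Gamma(s)}\cL_sf
\end{equation}
in $L^p(N)$ as $\rho\to0$. If $0<s<1/2$, $f\in L^p(N)\cap C^1(N)$, and all the derivatives $X_jf$, $Z_kf$ are bounded, then
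\begin{equation}\label{eq:ir}
\cL_sf(x)=c_s\int_N\frac{f(x)-f(y)}{|y^{-1}x|^{Q+2s}}\,dy.
\end{equation}
\end{thm}

Let $\nabla=(X_1,\dots,X_{2n},\frac\rho2Z_1,\dots,\frac\rho2Z_m,\partial_\rho)$ and
\[
\|u\|_{(s)}^2=\int_0^\infty\!\!\int_N|\nabla u|^2\rho^{1-2s}\,dx\,d\rho.
\]
The space $\W$ is the completion in this norm of the restrictions to $\rho\ge0$ of functions in $C_0^\infty(N\times\R)$.

\begin{thm}[General trace Hardy inequality]\label{thm:tH}
Let $0<s<1$, and let $\varphi\in\Dom\cL_s$ be a.e.\ positive or a.e.\ negative. Then every real $u\in\W$ satisfies
\begin{equation}\label{eq:tH}
\|u\|_{(s)}^2\ge d_s\int_Nu(x,0)^2\,\frac{\cL_s\varphi(x)}{\varphi(x)}\,dx.
\end{equation}
Equation \eqref{eq:ep} has exactly one solution in $\W$ with boundary value $\varphi$, namely $\varphi*P_\rho$, and it gives equality.
\end{thm}

If the integral in \eqref{eq:tH} does not converge absolutely, the inequality is to be read with the negative part of the integrand moved to the left. Local integrability of $\cL_s\varphi/\varphi$, which is assumed in \cite{RT}, is not needed.

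\begin{cor}\label{cor:H}
Let $0<s<1$ and $\eta>0$. Every real $f\in\Dom\cL_s$ satisfies
\[
(\cL_sf,f)\ge C_2\eta^{2s}\int_N\frac{f(v,z)^2\,dv\,dz}{((\eta^2+|v|^2)^2+16|z|^2)^{s}},\qquad
C_2=4^{2s}\frac{\Gamma(\frac{n+1+s}{2})\Gamma(\frac{n+m+s}{2})}{\Gamma(\frac{n+1-s}{2})\Gamma(\frac{n+m-s}{2})},
\]
with equality for $f=\varphi_{-s,\eta}$.
\end{cor}

\begin{rem}
We refer to the arXiv version of \cite{RT}, and our statements differ from it as follows. The sign condition in Theorem \ref{thm:tH} is left unstated there, but \eqref{eq:tH} fails for every $\varphi$ that changes sign (Remark \ref{rem:sign}). The gradient is printed there with $\frac12Z_k$; the factor $\rho$ is required by the integration by parts carried out there, and it appears in \cite{FGMT}. The kernel in \eqref{eq:ir} involves $y^{-1}x$ because $\cL_s$ is left invariant. The range $0<s<1$ is the one in which the first limit in \eqref{eq:limits} is proved in \cite{RT}; the second is stated there only for $s<1/2$. We do not discuss the further results of that paper on homogeneous weights, isometries and higher order limits.
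\end{rem}

Let us describe what is simplified. In \cite{RT} the kernel $P_\rho$ is found from explicit heat kernels, a Radon transform and an oscillatory integral evaluated in \cite{RT0}. Theorem \ref{thm:cha} is deduced from the theorem of Damek and Kumar \cite{DK} on eigenfunctions on harmonic $NA$ groups. Theorem \ref{thm:sol}, and through it Theorem \ref{thm:tH}, rests on the Cowling--Haagerup formula
\begin{equation}\label{eq:CH}
\cL_s\varphi_{-s,\rho}=C_2\rho^{2s}\varphi_{s,\rho},
\end{equation}
which is obtained in \cite{CH,RT0} by computing group Fourier transforms. Garofalo and Tralli \cite{GT1,GT2} later proved \eqref{eq:CH} for $0<s<1$ without representation theory. Their proof starts from a heat kernel representation of $\cL_s$ due to Roncal and Thangavelu, and requires the convolutions and time integrals of modified heat kernels.

We use none of these results, and we compute no transform of any kernel. Instead we prove Theorem \ref{thm:cha} first, in about half a page, taking the Poisson integral of $|x|^{3s/2}$ as a barrier. This uniqueness theorem then replaces the computations. It shows that a solution written down by the spectral theorem is a Poisson integral, which identifies the Neumann data with $\cL_s$. It also shows that convolution with $\varphi_{-s,\rho}$ gives a Poisson integral, which is \eqref{eq:CH}. The Hardy inequality follows from the positivity of $P_\rho$.

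Several ingredients are borrowed. The maximum principle is also used in \cite{DK}, and combining it with weak compactness is the classical approach to harmonic Hardy spaces. The reduction to an ordinary differential equation, the energy identity and the sharp trace inequality are in \cite{FGMT} for the Heisenberg group. Extension problems were treated by the spectral theorem in \cite{ST}. The calculation in Lemma \ref{lem:kernel} is the one for the fundamental solution of $\cL$ \cite{K}, in a fractional dimension. The integral \eqref{eq:I}, the kernel $K_\rho$ below and the cutoff in Proposition \ref{prop:energy} follow \cite{RT}. Proposition \ref{prop:hardy} is Schur's test, in a form familiar from ground state representations \cite{BDK,FrS,RT0}. All of these steps are proved here in full.

Section \ref{sec:prelim} fixes the notation and lists the standard facts we use. Theorems \ref{thm:cha} and \ref{thm:sol} are proved in Section \ref{sec:ep}, and Theorem \ref{thm:tH} and Corollary \ref{cor:H} in Section \ref{sec:hardy}.

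\section{Preliminaries on $H$-type groups}\label{sec:prelim}

\subsection{The group and its vector fields}
We refer to \cite{FoS,K} for this material. The group law is $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$, where $[v,v']_k=J_kv\cdot v'$ and $J_1,\dots,J_m$ are skew-symmetric matrices with $J_kJ_l+J_lJ_k=-2\delta_{kl}I$. Here $n,m\ge1$, so $Q\ge4$. We have $x^{-1}=-x$ and $|xy|\le C(|x|+|y|)$. Lebesgue measure is bi-invariant, and the dilations $\delta_r(v,z)=(rv,r^2z)$ are automorphisms. Convolution is given by
\[
f*g(x)=\int_Nf(xy^{-1})g(y)\,dy=\int_Nf(y)g(y^{-1}x)\,dy.
\]
The left invariant vector fields are $X_j=\partial_{v_j}+\frac12\sum_k(J_kv)_j\partial_{z_k}$ and $Z_k=\partial_{z_k}$, so that
\begin{equation}\label{eq:L}
-\cL=\Delta_v+\tfrac14|v|^2\Delta_z+\sum_k(J_kv\cdot\nabla_v)\partial_{z_k}.
\end{equation}
The last sum vanishes on functions that are radial in $v$.

Suppose that $F(x,\rho)$ is smooth off the origin of $N\times\R$ and homogeneous of degree $-\alpha<0$ under $(x,\rho)\mapsto(\delta_rx,r\rho)$. Each of $X_j,Z_k,\partial_\rho$ lowers the degree. Hence $F$ and all its derivatives along these fields are $O((1+|x|)^{-\alpha})$, locally uniformly in $\rho>0$. This applies to $\varphi_{\sigma,\rho}$ with $\alpha=Q+2\sigma$, and it justifies our differentiations under the integral sign.

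\subsection{The operators $\cL_s$ and $\bL_s$}
The operators $\cL$ and $\Lambda$ are commuting nonnegative self-adjoint operators on $L^2(N)$, and $\Lambda$ is injective. Their joint spectral measure $E$ is therefore carried by $\{(\mu,\lambda):\mu\ge0,\ \lambda>0\}$, and it commutes with left translations. On the respective domains, $\sum\|X_jf\|_2^2=(\cL f,f)$ and $\sum\|Z_kf\|_2^2=\|\Lambda f\|_2^2$. For $0<s<1$, the definition of $\cL_s$ reads $\cL_s=M(\cL,\Lambda)$, where
\begin{equation}\label{eq:M}
M(\mu,\lambda)=(2\lambda)^s\frac{\Gamma(a+s)}{\Gamma(a)},\qquad a=\frac{\mu/\lambda+1-s}{2}>0.
\end{equation}

For $\rho>0$ the operator $\bL_s$ is elliptic, with smooth coefficients and no term of order zero. So distributional solutions of \eqref{eq:ep} are smooth. They obey the weak maximum principle \cite[Theorem 3.1]{GiT}: on the closure of a relatively compact open subset of $N\times(0,\infty)$, a real solution attains its maximum on the boundary.

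Throughout, $t=\rho^2/4$. In this variable
\begin{equation}\label{eq:t}
\begin{gathered}
\bL_s=t\partial_t^2+(1-s)\partial_t+t\Delta_z-\cL,\\
\rho^{1-2s}\partial_\rho=2^{1-2s}t^{1-s}\partial_t,\qquad \rho^{1-2s}\,d\rho=2^{1-2s}t^{-s}\,dt.
\end{gathered}
\end{equation}

\section{The extension problem for the sublaplacian}\label{sec:ep}

\subsection{Characterisation of solutions: proof of Theorem \ref{thm:cha}}
In this subsection $s$ is any positive number.

\begin{lem}\label{lem:kernel}
Both $\varphi_{-s,\rho}$ and $P_\rho$ solve \eqref{eq:ep}, and $\int_NP_\rho=1$.
\end{lem}

\begin{proof}
Put $r=t+|v|^2/4$ and $R=(r^2+|z|^2)^{1/2}$. By \eqref{eq:L} and \eqref{eq:t}, for any real $\sigma$ the operator $\bL_\sigma$ acts on functions of $(r,z)$ as $r(\partial_r^2+\Delta_z)+(n+1-\sigma)\partial_r$. Hence
\[
\bL_\sigma R^{-\beta}=\beta\big(\beta-(n+m-\sigma)\big)\,rR^{-\beta-2},
\]
and $\bL_\sigma$ annihilates $\varphi_{-\sigma,\rho}=(4R)^{-(n+m-\sigma)}$. Taking $\sigma=\pm s$ and using $\bL_s(t^sF)=t^s\bL_{-s}F$ proves the first assertion.

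Next substitute $z=(1+|v|^2)\zeta/4$ and apply the Beta integral $\int_{\R^d}(1+|\zeta|^2)^{-\beta}d\zeta=\pi^{d/2}\Gamma(\beta-\frac d2)/\Gamma(\beta)$ in $\zeta$ and in $v$. For $\sigma>j\ge0$ this gives
\begin{equation}\label{eq:I}
\int_N(1+|v|^2)^j\varphi_{\sigma,1}\,dx=\frac{\pi^{n+m/2}}{4^m}\,\frac{\Gamma(\sigma-j)}{\Gamma(n+\sigma-j)}\,\frac{\Gamma(\frac{n+\sigma}{2})}{\Gamma(\frac{n+m+\sigma}{2})}.
\end{equation}
Thus $\int P_1=1$, and $P_\rho(x)=\rho^{-Q}P_1(\delta_{1/\rho}x)$ has the same integral.
\end{proof}

So $P_\rho$ is a positive, even approximate identity. As $\bL_s$ is left invariant, this proves everything in Theorem \ref{thm:cha} except the ``only if'' part. For that we use the following uniqueness lemma. It needs boundary values along one sequence only, which is what weak compactness provides.

\begin{lem}\label{lem:unique}
Let $w$ solve \eqref{eq:ep}, with $|w(x,\rho)|\le C(1+\rho^s)$. If $w(\cdot,\rho_k)\to0$ locally uniformly for some sequence $\rho_k\to0$, then $w=0$.
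\end{lem}

\begin{proof}
We may assume that $w$ is real. Let $\gamma=3s/2$. Since $\gamma<2s$, the Poisson integral
\[
B(x,\rho)=(|\cdot|^\gamma*P_\rho)(x)=\int_N|x\,\delta_\rho y|^\gamma P_1(y)\,dy
\]
converges, solves \eqref{eq:ep}, and is continuous on $N\times[0,\infty)$. It is homogeneous of degree $\gamma$ and positive off the origin, so $B\ge c(|x|+\rho)^\gamma$ with $c>0$.

Fix $\eps>0$. As $\gamma>s$, there is $R$ such that $w\le\eps B$ whenever $|x|\ge R$ or $\rho\ge R$. The maximum principle on $\{|x|<R,\ \rho_k<\rho<R\}$ gives
\[
w-\eps B\le\sup_{|y|\le R}|w(y,\rho_k)|\qquad\text{on }N\times[\rho_k,\infty).
\]
Letting $k\to\infty$ and then $\eps\to0$, we get $w\le0$. The same applies to $-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cha}]
For later use we assume only that the solution $u$ satisfies
\begin{equation}\label{eq:growth}
\|u(\cdot,\rho)\|_p\le C(1+\rho^s).
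\end{equation}
Let $Y=L^{p'}(N)$ if $p>1$, and let $Y$ be the space of continuous functions vanishing at infinity if $p=1$. Choose $\rho_k\to0$ such that $u(\cdot,\rho_k)$ has a weak$^*$ limit $f\in Y^*$. For $\phi\in C_0^\infty(N)$ put
\[
w(\cdot,\rho)=\phi*\big(u(\cdot,\rho)-f*P_\rho\big).
\]
This solves \eqref{eq:ep} by left invariance, and it is $O(1+\rho^s)$ by H\"older's inequality. When $x$ ranges over a compact set, the functions $y\mapsto\phi(xy^{-1})$ form a compact subset of $Y$. Therefore $\phi*u(\cdot,\rho_k)\to\phi*f$ locally uniformly. Also $(\phi*f)*P_{\rho_k}\to\phi*f$ locally uniformly, because $\phi*f$ is bounded and continuous. By Lemma \ref{lem:unique}, $w=0$. Since $\phi$ is arbitrary, $u=f*P_\rho$.
\end{proof}

\subsection{The Dirichlet-to-Neumann map on $L^2(N)$}
From now on $0<s<1$. Define
\[
A_\rho f=-d_s^{-1}\rho^{1-2s}\partial_\rho(f*P_\rho),\qquad
D_\rho f=2s\,d_s^{-1}\rho^{-2s}(f-f*P_\rho).
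\]
Since $d_s/(2s)=|\Gamma(-s)|/(4^s\Gamma(s))$, the limits \eqref{eq:limits} say that $A_\rho f$ and $D_\rho f$ tend to $\cL_sf$. We have $A_\rho f=f*H_\rho$, with the even kernel $H_\rho=-d_s^{-1}\rho^{1-2s}\partial_\rho P_\rho$, and
\begin{equation}\label{eq:D}
D_\rho f(x)=c_s\int_N\big(f(x)-f(xy)\big)\varphi_{s,\rho}(y)\,dy.
\end{equation}
Note that $\varphi_{s,\rho}(y)$ increases to $|y|^{-Q-2s}$ as $\rho\downarrow0$.

Replacing $\cL$ by $\mu$ and $\Lambda$ by $\lambda$ turns \eqref{eq:ep} into
\begin{equation}\label{eq:ode}
t\theta''+(1-s)\theta'=(\mu+\lambda^2t)\theta.
\end{equation}
We solve this by the classical Laplace integral for the confluent hypergeometric equation. With $a$ and $M$ as in \eqref{eq:M}, let
\[
\theta(t)=\theta(t;\mu,\lambda)=\frac{M}{\Gamma(s)}\int_\lambda^\infty e^{-t\xi}k(\xi)\,d\xi,\qquad k(\xi)=(\xi-\lambda)^{a-1}(\xi+\lambda)^{-a-s}.
\]
Since $((\xi^2-\lambda^2)k)'=((1-s)\xi+\mu)k$, one integration by parts gives \eqref{eq:ode}. The Beta integral gives
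\[
\int_\lambda^\infty k(\xi)\,d\xi=(2\lambda)^{-s}\frac{\Gamma(a)\Gamma(s)}{\Gamma(a+s)}=\frac{\Gamma(s)}{M}.
\]
Thus $\theta$ is the Laplace transform of a probability measure on $(0,\infty)$. In particular $\theta(0)=1$, both $\theta$ and $-\theta'$ are positive and decreasing, and $|t^j\theta^{(j)}(t)|$ is bounded by a constant depending only on $j$.

\begin{prop}\label{prop:L2}
For $f\in L^2(N)$ we have $f*P_\rho=\theta(t;\cL,\Lambda)f$. The operators $A_\rho$ and $D_\rho$ are bounded nonnegative functions of $(\cL,\Lambda)$, and these functions increase to $M$ as $\rho\downarrow0$. Consequently $A_\rho f$ converges in $L^2(N)$ if and only if $f\in\Dom\cL_s$, and the limit is then $\cL_sf$. The same holds for $D_\rho f$.
\end{prop}

\begin{proof}
By the bounds on $\theta^{(j)}$, the function $U(t)=\theta(t;\cL,\Lambda)f$ is smooth in $t>0$ with values in $L^2(N)$. By \eqref{eq:ode} it takes values in $\Dom\cL\cap\Dom\Lambda^2$ and solves \eqref{eq:ep} in the sense of distributions. Moreover $\|U(t)\|_2\le\|f\|_2$, and $U(t)\to f$ as $t\to0$. Theorem \ref{thm:cha} gives $U=f*P_\rho$.

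By \eqref{eq:t}, the multiplier of $A_\rho$ is therefore
\[
\alpha_\rho=-\frac{\Gamma(s)}{\Gamma(1-s)}t^{1-s}\theta'(t)=\frac{M}{\Gamma(1-s)}\,t^{1-s}\int_\lambda^\infty e^{-t\xi}\,\xi k(\xi)\,d\xi.
\]
As $\xi k(\xi)\sim\xi^{-s}$ at infinity, $\alpha_\rho\to M$ when $\rho\to0$. The convergence is monotone because $(t^{1-s}\theta')'=t^{-s}(\mu+\lambda^2t)\theta>0$. The multiplier of $D_\rho$ is the average $2s\int_0^1\alpha_{r\rho}\,r^{2s-1}dr$, so it too increases to $M$. The last assertions follow by monotone and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sol}}
We pass from $L^2$ to $L^p$ by duality. Let $\cT$ be the space of smooth functions on $N$ which, together with all their derivatives along the $X_j$ and $Z_k$, are $O((1+|x|)^{-Q})$. It is invariant under left translations. For $1<q\le\infty$, let $\|\phi\|_{2,q}$ be the sum of the $L^q$ norms of $\phi$ and its first and second derivatives along these fields. Multiplying by dilates of a cutoff function shows that $C_0^\infty(N)$ is dense in $\cT$ for this norm.

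\begin{lem}\label{lem:test}
Let $\phi\in\cT$ and $1<q\le\infty$. Then $\phi\in\Dom\cL_s$, $D_\rho\phi\to\cL_s\phi$ in $L^q(N)$, and $\|\cL_s\phi\|_q\le C\|\phi\|_{2,q}$.
\end{lem}

\begin{proof}
As $\varphi_{s,\rho}$ is even, \eqref{eq:D} can be written
\[
D_\rho\phi(x)=\frac{c_s}2\int_N\big(2\phi(x)-\phi(xy)-\phi(xy^{-1})\big)\varphi_{s,\rho}(y)\,dy.
\]
By Taylor's formula along the one-parameter subgroup through $y$, the $L^q(dx)$ norm of the second difference is at most $C\min(1,|y|^2)\|\phi\|_{2,q}$. This is integrable against $|y|^{-Q-2s}$. So $D_\rho\phi$ converges in each $L^q$, to a limit of norm at most $C\|\phi\|_{2,q}$. The case $q=2$ and Proposition \ref{prop:L2} identify the limit.
\end{proof}

For $f\in L^p(N)$, $1\le p<\infty$, the lemma shows that $\phi\mapsto\int f\,\cL_s\phi$ is a distribution, which we call $\cL_sf$. If it is a function in $L^p(N)$, then the lemma with $q=p'$ and density give
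\begin{equation}\label{eq:weak}
\int_Nf\,\cL_s\phi\,dx=\int_N(\cL_sf)\,\phi\,dx\qquad\text{for all }\phi\in\cT.
\end{equation}
The test function we need is the Neumann derivative of the other solution in Lemma \ref{lem:kernel}:
\begin{equation}\label{eq:K}
K_\rho=-\frac1b\rho^{1-2s}\partial_\rho\varphi_{-s,\rho}=\frac{2(n+m-s)}b\rho^{2-2s}(\rho^2+|v|^2)\varphi_{2-s,\rho}.
\end{equation}
The factor $(\rho^2+|v|^2)\varphi_{2-s,\rho}$ has degree $-Q-2+2s<-Q$, so $K_\rho\in\cT\cap L^1(N)$. We choose $b>0$ so that $\int K_1=1$. Then $K_\rho(x)=\rho^{-Q}K_1(\delta_{1/\rho}x)$ is an even approximate identity.

\begin{lem}\label{lem:CH}
The functions $\varphi_{-s,\rho}$ and $K_\rho$ belong to $\Dom\cL_s$, and
\[
\cL_s\varphi_{-s,\rho}=\frac b{d_s}P_\rho,\qquad\cL_sK_\rho=H_\rho.
\]
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty(N)$. By Lemma \ref{lem:kernel}, $\phi*\varphi_{-s,\rho}$ solves \eqref{eq:ep}. It is dominated by $|\phi|*|\cdot|^{2s-Q}\le C(1+|x|)^{2s-Q}$, which is in $L^2(N)$ because $Q>4s$. By Theorem \ref{thm:cha},
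\[
\phi*\varphi_{-s,\rho}=h*P_\rho\qquad\text{for some }h\in L^2(N).
\]
Differentiating in $\rho$ gives $b\,\phi*K_\rho=d_sA_\rho h$. The left side tends to $b\phi$ in $L^2(N)$, so $h\in\Dom\cL_s$ and $\cL_sh=b\phi/d_s$ by Proposition \ref{prop:L2}. Since $\cL_s$ commutes with bounded functions of $(\cL,\Lambda)$, we obtain
\[
\cL_s(\phi*\varphi_{-s,\rho})=\frac b{d_s}\,\phi*P_\rho,\qquad\cL_s(\phi*K_\rho)=A_\rho\phi=\phi*H_\rho.
\]
All four kernels are in $L^2(N)$. Let $\phi$ run through an approximate identity and use that $\cL_s$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Suppose $f,\cL_sf\in L^p(N)$, and take $\phi(y)=K_\rho(x^{-1}y)$ in \eqref{eq:weak}. By Lemma \ref{lem:CH} and left invariance, $\cL_s\phi(y)=H_\rho(x^{-1}y)$. The kernels are even, so \eqref{eq:weak} becomes
\[
A_\rho f=(\cL_sf)*K_\rho.
\]
This tends to $\cL_sf$ in $L^p(N)$. So does the average $D_\rho f=2s\int_0^1(A_{r\rho}f)\,r^{2s-1}dr$, and \eqref{eq:limits} is proved.

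Under the hypotheses for \eqref{eq:ir}, $|f(x)-f(xy)|\le C|y|$ for $|y|\le1$. Use this in \eqref{eq:D}, together with $s<1/2$, and use H\"older's inequality on $|y|>1$. It follows that $D_\rho f$ converges at every point to the absolutely convergent right side of \eqref{eq:ir}, and that $|D_\rho f|\le C(1+|f|)$. For $\phi\in C_0^\infty(N)$, Lemma \ref{lem:test} gives $\int(D_\rho f)\phi=\int fD_\rho\phi\to\int f\cL_s\phi$. Hence the limit is $\cL_sf$.
\end{proof}

\section{Trace Hardy and Hardy inequalities}\label{sec:hardy}

All functions in this section are real. For measurable $f$ let
\[
\cE(f)=\frac{c_s}2\int_N\int_N\frac{(f(x)-f(y))^2}{|y^{-1}x|^{Q+2s}}\,dx\,dy.
\]
If $f\in L^2(N)$, then by \eqref{eq:D} and symmetry $(D_\rho f,f)$ is the same double integral with the kernel $\varphi_{s,\rho}(y^{-1}x)$. Monotone convergence, for the kernels and for the multipliers of Proposition \ref{prop:L2}, gives
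\begin{equation}\label{eq:form}
(D_\rho f,f)\le\cE(f)=\int M\,d(Ef,f).
\end{equation}
In particular $\cE(f)=(\cL_sf,f)$ on $\Dom\cL_s$. We shall show that $d_s\cE(u(\cdot,0))$ lies between the two sides of \eqref{eq:tH}.

\begin{prop}\label{prop:hardy}
Let $\varphi\in\Dom\cL_s$ be a.e.\ positive, and let $V_\pm$ be the positive and negative parts of $V=\cL_s\varphi/\varphi$. Suppose that $f_k\in C_0^\infty(N)$, $f_k\to f$ a.e.\ and $\cE(f_k-f)\to0$. Then
\begin{equation}\label{eq:hardy}
\int_NV_+f^2\,dx\le\cE(f)+\int_NV_-f^2\,dx.
\end{equation}
\end{prop}

\begin{proof}
Let $g$ be bounded and measurable with compact support, and put $\psi=\varphi+\eps$ with $\eps>0$. Integrating
\[
2g(x)g(y)\le g(x)^2\frac{\psi(y)}{\psi(x)}+g(y)^2\frac{\psi(x)}{\psi(y)}
\]
against the positive symmetric kernel $P_\rho(y^{-1}x)$ gives $(g*P_\rho,g)\le\int g^2(\psi*P_\rho)/\psi$. As $D_\rho\psi=D_\rho\varphi$, it follows that
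\[
\cE(g)\ge(D_\rho g,g)\ge\int_N\frac{g^2}{\varphi+\eps}\,D_\rho\varphi\,dx.
\]
Let $\rho\to0$, using $g^2/(\varphi+\eps)\in L^2(N)$. Then move the negative part to the left and let $\eps\downarrow0$. Monotone convergence gives \eqref{eq:hardy} for $g$.

Now take $g_k=\min(|f_k|,|f|)$. The difference $|g_k(x)-g_k(y)|$ is at most the larger of $|f_k(x)-f_k(y)|$ and $|f(x)-f(y)|$. Hence $\cE(g_k)^{1/2}\le\cE(f)^{1/2}+\cE(f_k-f)^{1/2}$. Since $g_k\le|f|$ and $g_k\to|f|$ a.e., Fatou's lemma gives \eqref{eq:hardy} for $f$.
\end{proof}

\begin{prop}\label{prop:energy}
{\rm(a)} Let $f\in L^2(N)$, $\cE(f)<\infty$ and $w=f*P_\rho$. Then $\|w\|_{(s)}^2=d_s\cE(f)$. Moreover there are $u_k\in C_0^\infty(N\times\R)$ with $\|u_k-w\|_{(s)}\to0$ and $u_k(\cdot,0)\to f$ in $L^2(N)$.

{\rm(b)} If $u\in C_0^\infty(N\times\R)$ and $f=u(\cdot,0)$, then
\begin{equation}\label{eq:trace}
d_s\cE(f)\le\|u\|_{(s)}^2,\qquad\|u(\cdot,\rho)-f\|_2\le(2s)^{-1/2}\rho^s\|u\|_{(s)}.
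\end{equation}
\end{prop}

\begin{proof}
(a) By Proposition \ref{prop:L2} and \eqref{eq:t},
\begin{equation}\label{eq:en}
\|w\|_{(s)}^2=2^{1-2s}\int\!\!\int_0^\infty\big(t\theta'^2+(\mu+\lambda^2t)\theta^2\big)t^{-s}\,dt\,d(Ef,f).
\end{equation}
By \eqref{eq:ode} the inner integrand is $(t^{1-s}\theta\theta')'$. Its integral is $-\lim_{t\to0}t^{1-s}\theta'=M\Gamma(1-s)/\Gamma(s)$, and \eqref{eq:form} gives the identity.

The function $w_\eps(x,\rho)=w(x,\sqrt{\rho^2+4\eps})$ is smooth on $N\times\R$, and $w_\eps(\cdot,0)\to f$ in $L^2(N)$ as $\eps\to0$. The quantity $\|w-w_\eps\|_{(s)}^2$ is given by \eqref{eq:en} with $\theta(t)-\theta(t+\eps)$ in place of $\theta(t)$. It tends to $0$ by dominated convergence, since $\theta$ and $-\theta'$ are positive and decreasing. Finally let $\chi_R(x,\rho)=\chi(\delta_{1/R}x,\rho/R)$, where $\chi\in C_0^\infty(N\times(-1,1))$ equals $1$ near the origin. Then $|\nabla\chi_R|\le C/R$, so
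\[
\int_0^\infty\!\!\int_Nw_\eps^2|\nabla\chi_R|^2\rho^{1-2s}\,dx\,d\rho\le CR^{-2}\|f\|_2^2\int_0^R\rho^{1-2s}\,d\rho=O(R^{-2s}).
\]
Thus $\|\chi_Rw_\eps-w_\eps\|_{(s)}\to0$ as $R\to\infty$, and the boundary values converge in $L^2(N)$.

(b) Let $w=f*P_\rho$, and recall that $f\in\Dom\cL_s$ by Lemma \ref{lem:test}. Since $\bL_sw=0$, integration by parts gives
\[
\int_r^\infty\!\!\int_N\nabla u\cdot\nabla w\;\rho^{1-2s}\,dx\,d\rho=d_s\big(A_rf,u(\cdot,r)\big).
\]
As $r\to0$ the right side tends to $d_s\cE(f)=\|w\|_{(s)}^2$. The Cauchy--Schwarz inequality yields $\|w\|_{(s)}\le\|u\|_{(s)}$, which is the first estimate. The second is the Cauchy--Schwarz inequality applied to $u(x,\rho)-f(x)=\int_0^\rho\partial_ru(x,r)\,dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tH}]
We first check that elements of $\W$ have boundary values. Let $u_k\in C_0^\infty(N\times\R)$ be a Cauchy sequence representing $u$, and put $f_k=u_k(\cdot,0)$. By \eqref{eq:trace}, $\cE(f_k-f_l)\to0$. Apply \eqref{eq:hardy} to $f_k-f_l$ with the function $\varphi_{-s,1}$, for which $V$ is positive and continuous by Lemma \ref{lem:CH}. This shows that $f_k$ converges in $L^2_{\rm loc}(N)$, and the limit $f$ is by definition $u(\cdot,0)$. The second estimate in \eqref{eq:trace} then shows that $u_k$ converges locally in $L^2$, so $u$ is a function. Passing to a subsequence, we have $f_k\to f$ a.e., and $\cE(f_k-f)\to0$ by Fatou's lemma. Hence \eqref{eq:trace} holds on all of $\W$.

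We may assume $\varphi>0$, since $-\varphi$ gives the same $V$. Now \eqref{eq:tH} follows from \eqref{eq:hardy} and the first estimate in \eqref{eq:trace}.

By Proposition \ref{prop:energy}(a), $w=\varphi*P_\rho$ belongs to $\W$, has boundary value $\varphi$, and satisfies $\|w\|_{(s)}^2=d_s(\cL_s\varphi,\varphi)$. This is equality in \eqref{eq:tH}. Any solution in $\W$ with boundary value $\varphi$ satisfies \eqref{eq:growth} with $p=2$ and tends to $\varphi$ in $L^2(N)$, by \eqref{eq:trace}. By the proof of Theorem \ref{thm:cha}, it equals $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Only here do we need the value of $b$. By \eqref{eq:K} and \eqref{eq:I} with $j=1$, $\sigma=2-s$,
\[
b=\frac{2\pi^{n+m/2}}{4^m}\,\frac{\Gamma(1-s)\Gamma(\frac{n-s}2)}{\Gamma(n-s)\Gamma(\frac{n+m-s}2)}.
\]
The duplication formula for $\Gamma(n\pm s)$ gives $bC_1/d_s=C_2$, so the first identity of Lemma \ref{lem:CH} is \eqref{eq:CH}. Apply Theorem \ref{thm:tH} with $\varphi=\varphi_{-s,\eta}$ and $u=f*P_\rho$, and use Proposition \ref{prop:energy}(a).
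\end{proof}

\begin{rem}\label{rem:sign}
Theorem \ref{thm:tH} covers every $\varphi$ for which its conclusion can hold. Suppose that $\varphi\in\Dom\cL_s$ is nonzero a.e.\ and takes both signs on sets of positive measure. Then $\cE(|\varphi|)<\cE(\varphi)$. So $u=|\varphi|*P_\rho$ belongs to $\W$ and
\[
\|u\|_{(s)}^2=d_s\cE(|\varphi|)<d_s(\cL_s\varphi,\varphi)=d_s\int_Nu(x,0)^2\frac{\cL_s\varphi}{\varphi}\,dx.
\]
This can happen even when $\cL_s\varphi/\varphi$ is bounded. Indeed, by \eqref{eq:CH} the bounded function $G=\varphi_{-s,1}$ satisfies $\cL_sG=C_2G^{(Q+2s)/(Q-2s)}$. By the mean value theorem, $\varphi(v,z)=G(v,z)-G(v,z-z_0)$ with $z_0\ne0$ is an example.
\end{rem}

\end{document}
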